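\documentclass[oneside, 12pt]{amsart}

\usepackage{amssymb, amsmath, mathrsfs, amsthm}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Del Pezzo surfaces and $p$-degree one]
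{Geometric normality of del Pezzo surfaces over fields of $p$-degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14G17, 14J26, 14J30}

\begin{abstract}
A theorem of Fanelli and Schr\"oer asserts that regular del Pezzo surfaces of Picard number one
over fields of $p$-degree one are geometrically normal. We show that this is false as stated:
in characteristic two there is a counterexample, and it is the generic fiber of a Mori fibration
on a smooth projective threefold. We also give a short proof of the corrected statement.
Geometric normality holds unless the characteristic is two, the degree is two and the irregularity is one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{regular del Pezzo surface} over a field $F$ is a regular proper surface $V$ with $h^0(\O_V)=1$
and $-K_V$ ample. Its \emph{degree} is $K_V^2$ and its \emph{irregularity} is $h^1(\O_V)$.
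Such surfaces, with Picard number $\rho(V)=1$, occur as generic fibers of Mori fibrations from
terminal threefolds to curves. In characteristic $p>0$ the ground field is then imperfect, with
\emph{$p$-degree} $\pdeg(F)=\log_p[F:F^p]$ equal to one, and $V$ need not be smooth.
Whether it can be geometrically non-normal is a question that goes back to Koll\'ar
(\cite{Kollar 1991}, Remark 1.2).

The main theorem of Fanelli and Schr\"oer (\cite{FS}, Theorem 14.1) asserts that every regular del Pezzo surface with
$\rho(V)=1$ and $\pdeg(F)\leq 1$ is geometrically normal. They deduce the same for the generic
fibers above (\cite{FS}, Theorem 15.2). The aim of this paper was a simpler proof.
\emph{No proof at full strength is possible, because both statements are false in characteristic two:}

\begin{maintheorem}
{\rm (See \ref{main examples}.)}
Over each imperfect field of characteristic two there is a regular del Pezzo surface $V$ with
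$\rho(V)=1$, $K_V^2=2$ and $h^1(\O_V)=1$ that is geometrically integral and geometrically non-normal.
Over each algebraically closed field of characteristic two there is a Mori fibration from a smooth projective
threefold to an elliptic curve whose generic fiber is such a surface.
\end{maintheorem}

The surface is the quotient of the quadric cone $\PP(1,1,2)$ over $F(\tau)$, where $\tau^2\in F$ is a non-square,
by the vector field
$$
\frac{\partial}{\partial\tau}+y^2\frac{\partial}{\partial x}+x^4\frac{\partial}{\partial y},
$$
and everything can be checked by hand on three affine charts.
Outside these numerical invariants the assertion of \cite{FS} is true, and has a short proof:

\begin{maintheorem}
{\rm (See \ref{main pdeg}.)}
Let $V$ be a regular del Pezzo surface with $\rho(V)=1$ over a field $F$ of characteristic $p>0$ with $\pdeg(F)\leq 1$.
Then $V$ is geometrically normal, or else $p=2$, $K_V^2=2$ and $h^1(\O_V)=1$.
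\end{maintheorem}

The proof takes place on $V$ itself. Write $F^{1/p}=F(\tau)$. The normalization of $V\otimes_FF^{1/p}$ is given by a
locally free $\O_V$-algebra $\shA$ of rank $p$, and the section $1\wedge\tau\wedge\ldots\wedge\tau^{p-1}$ of $\det(\shA)$
vanishes on a divisor $D$. If $D\neq 0$, a comparison of Hilbert polynomials forces $-K_V\cdot D=p\leq 3$.
For $p=3$, a computation in the cubic algebra $\shA$ gives a contradiction. For $p=2$, Riemann--Roch gives the invariants.
Apart from textbook material, we only use Mori's description of extremal rays on smooth surfaces.
We need no result of \cite{FS}. We also avoid the tools used there: Reid's list of non-normal del Pezzo surfaces \cite{Reid},
Maddock's bound on the irregularity \cite{Maddock}, and the classification of the singular curves that can occur.

Several ideas come from earlier work. The plan to study the curve along which $V$ is not smooth,
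and to exploit that its residue fields are inseparable, is due to Fanelli and Schr\"oer.
The case $p\geq 5$ is a theorem of Patakfalvi and Waldron \cite{PW}. Our Lemma \ref{sectional genus} is classical,
and is the small part of Reid's analysis \cite{Reid} that we need.
Computing Euler characteristics on inseparable covers is a technique of Ekedahl \cite{Ekedahl} and Maddock \cite{Maddock}.
With it, Bernasconi and Martin \cite{BM} showed that geometrically integral regular del Pezzo surfaces with $h^1(\O_V)\neq 0$
have $p=2$, $h^1(\O_V)=1$ and $K_V^2\leq 2$, and that in degree two they are covered by a twisted form of $\PP(1,1,2)$.
Bernasconi \cite{Bernasconi} asked whether the latter case occurs; our example shows that it does.

The closest earlier constructions are the following. Schr\"oer \cite{Schroeer 2007} twisted non-normal surfaces by $\alpha_2$-torsors.
Over any imperfect field of characteristic two he obtained an irregular del Pezzo surface of degree one, but with a singular point.
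Maddock \cite{Maddock} obtained regular ones as quotients by foliations, over fields of $p$-degree three and four.
Tanaka \cite{Tanaka} recently found unbounded families over fields of infinite $p$-degree, as quotients by derivations that move the constants.
We use the same quotient method. We know of no earlier example over a field of $p$-degree one.

\medskip
Sections \ref{Divisor} and \ref{Degree} introduce the divisor $D$ and compute its degree.
Sections \ref{Three} and \ref{Two} treat characteristics three and two.
Section \ref{Quotients} contains the construction and can be read independently.
In Section \ref{Fibrations} we deduce the theorems and locate the error in \cite{FS}.

\section{The divisor of non-normality}
\label{Divisor}

In Sections \ref{Divisor}--\ref{Two}, the ground field $F$ has characteristic $p>0$ and $[F:F^p]=p$,
and $V$ is a regular del Pezzo surface over $F$. Intersection numbers, degrees and Euler characteristics
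are taken over $F$, except on schemes over its algebraic closure $\Omega$.
Fix $t\in F\smallsetminus F^p$, and write
$$
F'=F^{1/p}=F(\tau),\qquad \tau^p=t.
$$

Since $V$ is normal with $h^0(\O_V)=1$, the field $F$ is algebraically closed in the function field of $V$.
So $t$ is not a $p$-th power there, and $Y=V\otimes_FF'$ is integral.
By MacLane's criterion (\cite{Matsumura}, Theorem 26.4) the function field is separable over $F$,
hence $V$ is geometrically integral.

Let $X\ra Y$ be the normalization. The schemes $X$, $Y$, $V$ have the same underlying space,
and we write $\shA$ for $\O_X$, regarded as an $\O_V$-algebra. It is locally free of rank $p$,
because $X$ is Cohen--Macaulay and $V$ is regular. It contains $\O_Y$, which is free with basis $1,\tau,\ldots,\tau^{p-1}$.
Let $D\subset V$ be the zero divisor of
$$
1\wedge\tau\wedge\ldots\wedge\tau^{p-1}\in H^0(V,\det\shA).
$$
Then $\det\shA=\O_V(D)$, and the support of $D$ is the non-normal locus of $Y$.
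The multiplicity of a prime divisor in $D$ is the length of the $\O_V$-module $\shA/\O_Y$ at its generic point.

\begin{lemma}
\label{D zero}
If $D=0$, then $V$ is geometrically normal.
\end{lemma}

\proof
A local noetherian $F$-algebra is geometrically regular provided that it stays regular
under all finite extensions of $F$ inside $F^{1/p}$ (\cite{EGA}, Chapter 0, Theorem 22.5.8).
Here the only such extensions are $F$ and $F'$. If $Y$ is normal, then $V_\Omega$ is therefore regular in codimension one.
It is also Cohen--Macaulay, hence normal.
\qed

\begin{lemma}
\label{local}
Each closed point of $D$ has degree divisible by $p$, and so has each invertible sheaf on a prime component of $D$.
Each prime component has multiplicity at least $\lfloor p/2\rfloor$ in $D$.
\end{lemma}

\proof
Let $v\in D$ be any point. The local ring $\O_{Y,v}=\O_{V,v}[T]/(T^p-t)$ is not regular.
If $t$ were not a $p$-th power in $\kappa(v)$, its maximal ideal would be generated by $\maxid_v$, and it would be regular.
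So $t-s^p\in\maxid_v$ for some $s\in\O_{V,v}$. Thus $F'$ embeds into $\kappa(v)$, which gives the statements on degrees.

Now let $v$ be a generic point of $D$, with uniformizer $x\in\O_{V,v}$, and put $\sigma=\tau-s$.
If $\sigma^p=t-s^p$ were a uniformizer of $\O_{V,v}$, then $\sigma$ would generate the maximal ideal of $\O_{Y,v}$.
Hence $x^2$ divides $\sigma^p$. For the $\lfloor p/2\rfloor$ exponents $p/2\leq i\leq p-1$ we get $(\sigma^i/x)^p\in\O_{V,v}$,
so $\sigma^i/x\in\shA_v$. As $1,\sigma,\ldots,\sigma^{p-1}$ is a basis of $\O_{Y,v}$,
the module $\shA_v/\O_{Y,v}$ has length at least $\lfloor p/2\rfloor$.
\qed

\section{The anticanonical degree of the divisor}
\label{Degree}

We use the following form of Mori's theory (\cite{Mori}; see also \cite{KM}, Theorems 1.24 and 1.28).
Let $S$ be a smooth projective surface over an algebraically closed field, and $H$ a nef divisor such that $K_S+H$ is not nef.
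Then there is a curve $E$ with $(K_S+H)\cdot E<0$ that is a $(-1)$-curve, or a line on $S=\PP^2$,
or a fiber of a $\PP^1$-bundle $S\ra B$.

\begin{lemma}
\label{sectional genus}
Let $W$ be a normal projective surface over an algebraically closed field, and $A$ an ample Cartier divisor with $(K_W+A)\cdot A<0$.
Then $(K_W+A)\cdot A=-2$ and $\chi(\O_W)=1$.
\end{lemma}

\proof
Let $H$ be the pullback of $A$ to the minimal resolution $S\ra W$. Then $(K_S+H)\cdot H=(K_W+A)\cdot A<0$,
so $K_S+H$ is not nef. Choose $E$ as above.
It is not a $(-1)$-curve, for then $H\cdot E=0$, contradicting minimality.
If $S=\PP^2$, then $H$ has degree one or two, and $(K_S+H)\cdot H=-2$.
If $E$ is a fiber of $S\ra B$, then $0<H\cdot E<2$. So $H\equiv\Sigma+nE$ for a section $\Sigma$ and an integer $n$, and
$$
(K_S+H)\cdot H=(K_S+\Sigma)\cdot\Sigma=2g(B)-2.
$$
This number is negative, so it equals $-2$ and $B=\PP^1$.
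In both cases $S$ is rational, whence $H^1(W,\O_W)\subset H^1(S,\O_S)=0$.
Finally, $h^2(\O_W)=h^0(K_W)=0$ because $K_W\cdot A<0$.
\qed

\begin{proposition}
\label{degree}
Suppose $D\neq 0$. Then $p\leq 3$, the curve $D$ is integral, and
$$
-K_V\cdot D=p\quad\text{and}\quad \chi(\shA)=p.
$$
If moreover $\rho(V)=1$, then $D^2>0$ and $K_V^2\cdot D^2=p^2$.
\end{proposition}

\proof
The surface $X_\Omega=X\otimes_{F'}\Omega$ is Cohen--Macaulay, and finite and birational over $V_\Omega$, hence integral.
Let $W\ra X_\Omega$ be its normalization, and $A$ the pullback of $-K_V$ to $W$.
Write $c_V$, $c_X$, $c_W$ for the coefficients of $n$ in the Hilbert polynomials of $V_\Omega$, $X_\Omega$, $W$
with respect to $-K_V$. Riemann--Roch, on $V$ and on a resolution of $W$, gives
$$
c_V=\tfrac12A^2\quad\text{and}\quad c_W=-\tfrac12K_W\cdot A.
$$
The sheaf $\shA/\O_Y$ has degree $-K_V\cdot D$ over $F$, so $c_X-c_V=-(K_V\cdot D)/p$.
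Likewise $c_W-c_X$ is the degree of $\O_W/\O_{X_\Omega}$. It is non-negative, and zero only if this sheaf has finite support. Thus
$$
0<\frac{-K_V\cdot D}{p}\leq c_W-c_V=-\frac12(K_W+A)\cdot A.
$$
By Lemma \ref{sectional genus}, the right-hand side equals $1$, and $\chi(\O_W)=1$.
By Lemma \ref{local}, each prime component of $D$ has degree at least $p$ and multiplicity at least $\lfloor p/2\rfloor$.
So $D$ is integral, $-K_V\cdot D=p$ and $p\leq 3$.

It also follows that $c_W=c_X$. The Cohen--Macaulay surface $X_\Omega$ is then normal outside a finite set,
so it equals $W$, and $\chi(\shA)=p\chi(\O_W)=p$.
If $\rho(V)=1$, then $D$ is numerically a positive multiple of $-K_V$, which gives the last assertion.
\qed

\section{Non-existence in characteristic three}
\label{Three}

\begin{proposition}
\label{char three}
If $p=3$ and $\rho(V)=1$, then $D=0$.
\end{proposition}

\proof
Suppose $D\neq 0$. By Proposition \ref{degree}, the curve $D$ is integral, with $K_V\cdot D=-3$ and $0<D^2\leq 9$.

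\medskip
{\bf Step 1:} \emph{For each $v\in D$, the elements $1,\tau$ are part of a basis of $\shA_v$.}
Otherwise $\tau=s+\sigma$ with $s\in\O_{V,v}$ and $\sigma\in\maxid_v\shA_v$. Then
$$
1\wedge\tau\wedge\tau^2=1\wedge\sigma\wedge\sigma^2\in\maxid_v^3\det(\shA_v),
$$
so $D$ has multiplicity $m\geq 3$ at $v$. As $D$ is reduced, $v$ is a closed point. It has degree $d\geq 3$, by Lemma \ref{local}.
For the strict transform $D'$ of $D$ on the blowing-up of $v$, the adjunction formula gives
$$
-2\chi(\O_{D'})=D\cdot(D+K_V)-m(m-1)d\leq 6-18.
$$
Hence $h^0(\O_{D'})\geq 6$. But the degree of the field $H^0(D',\O_{D'})$ divides the degree of each invertible sheaf on $D'$,
and the pullback of $-K_V$ has degree three, contradiction.

\medskip
{\bf Step 2:} \emph{The scalar $t$ is a cube in each local ring $\O_{D,v}$.}
Choose a basis $1,\tau,\theta$ of $\shA_v$ and write $\tau^2=a+b\tau+f\theta$.
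By the definition of $D$, the coefficient $f$ is a local equation for $D$. Modulo $f\shA_v$ we have
$$
t=\tau^3\equiv a\tau+b\tau^2\equiv ab+(a+b^2)\tau.
$$
Comparing coefficients gives $a\equiv -b^2$ and $t\equiv(-b)^3$ modulo $f$.

\medskip
{\bf Step 3:} \emph{The contradiction.}
By Step 2, there is an open covering of $V$ and local functions $s_i$ such that $t-s_i^3$ vanishes on $D$.
Since $D$ is reduced, $s_i-s_j$ vanishes on $D$, and so $s_i^3-s_j^3$ vanishes on $3D$.
The $t-s_i^3$ therefore glue to a global section of $\O_V(-D)/\O_V(-3D)$.
This sheaf is an extension of $\O_D(-D)$ by $\O_D(-2D)$. Both have negative degree on the integral curve $D$, so the section is zero.
Near a point $v\in D$ with local equation $f$, this means that $(\tau-s_i)^3/f^3\in\O_{V,v}$.
As $\shA_v$ is normal, we get $\tau-s_i\in f\shA_v$, contradicting Step 1.
\qed

\section{Numerical invariants in characteristic two}
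\label{Two}

\begin{proposition}
\label{char two}
If $p=2$, $\rho(V)=1$ and $D\neq 0$, then $K_V^2=2$ and $h^1(\O_V)=1$.
\end{proposition}

\proof
The section $1$ of the rank-two sheaf $\shA$ vanishes nowhere, so $\shA/\O_V\simeq\det\shA=\O_V(D)$.
Proposition \ref{degree} and Riemann--Roch give
$$
2=\chi(\shA)=\chi(\O_V)+\chi(\O_V(D))=2\chi(\O_V)+\frac{D^2+2}{2},
$$
that is, $D^2=2-4\chi(\O_V)$. Since $D^2>0$ and $K_V^2\cdot D^2=4$, we must have $D^2=K_V^2=2$ and $\chi(\O_V)=0$.
Finally, $h^2(\O_V)=h^0(\omega_V)=0$.
\qed

\section{Quotients of the quadric cone}
\label{Quotients}

We now show that this last case occurs. The characteristic is two throughout the section.
We carry out one construction in two situations. Each consists of a morphism $B'\ra B$ of degree two
and a derivation $\partial$ of $\O_{B'}$ with kernel $\O_B$:

\begin{enumerate}
\item[(a)] The ground field is an arbitrary imperfect field $F$, and $F'=F(\tau)$, where $\tau^2=t\in F$ is a non-square.
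We take $B=\Spec(F)$, $B'=\Spec(F')$ and $\partial=\partial/\partial\tau$.
\item[(b)] The ground field $k$ is algebraically closed, $B'$ is the elliptic curve $\beta^2+\beta=\alpha^3$, and $B'\ra B$ is
the relative Frobenius. We let $\partial$ be the nowhere vanishing vector field dual to the invariant differential $d\alpha$.
\end{enumerate}

In both situations $B'$ is regular with trivial dualizing sheaf, $\partial^2=0$,
and locally on $B'$ there is a function $\tau$ with $\partial\tau=1$.
In (b), the derivation $\partial^2$ is zero because it kills $\alpha$, and one may take $\tau=g/\partial g$
for any local function $g$ with $\partial g$ invertible.

Consider the quadric cone $\PP(1,1,2)=\Proj\FF_2[T_0,T_1,T_2]$, where $T_2$ has weight two.
It is normal of Picard number one, and smooth away from its vertex. The invertible sheaf $\O(2)$ is ample with selfintersection two,
and the dualizing sheaf is $\O(-4)$. Put
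$$
X=\PP(1,1,2)\times_{\FF_2}B',
$$
and let $C\subset X$ be the Cartier divisor $T_0^2=0$, so that $\omega_X\simeq\O_X(-2C)$.
With $x=T_1/T_0$ and $y=T_2/T_0^2$, extend $\partial$ to a derivation $\delta$ of the function field of $X$ by
$$
\delta(x)=y^2\quad\text{and}\quad\delta(y)=x^4.
$$
Since $\delta$ kills squares, the derivation $\delta^2$ kills $x$, $y$ and $\O_{B'}$. Hence $\delta^2=0$.
The element $h=x^5+y^3$ is \emph{invariant}, that is, $\delta(h)=x^4y^2+y^2x^4=0$.

Fix an affine open set $\Spec(\Lambda)\subset B'$ on which $\tau$ exists. Its preimage in $X$ is covered by the
spectra of three rings
$$
A_0=\Lambda[x,y],\qquad A_1=\Lambda[u,w],\qquad A_2=\Lambda[a,b,c,\epsilon^{-1}]/(c^2-ab),
$$
where
$$
u=\frac1x,\quad w=\frac{y}{x^2},\quad a=\frac1y,\quad b=\frac{x^2}{y},\quad c=\frac xy,\quad
\epsilon=1+b^2c=\frac{h}{y^3}.
$$
Indeed, the first two charts are $T_0\neq 0$ and $T_1\neq 0$, and the third is a neighborhood of the vertex $a=b=c=0$.
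One computes
$$
\delta(u)=\frac{w^2}{u^2},\quad \delta(w)=\frac1{u^2},\quad \delta(a)=b^2,\quad
\delta(b)=\frac{b^3}{a},\quad\delta(c)=\frac{\epsilon}{a}.
$$
On the three charts, $C$ has the local equations
$$
f_0=1,\qquad f_1=u^2,\qquad f_2=a/\epsilon=y^2/h,
$$
and these are invariant. So $\delta_i=f_i\delta$ satisfies $\delta_i^2=0$.
By the above formulas, $\delta_i$ maps $A_i$ to itself, and
$$
\delta_i(e_i)=1\qquad\text{for}\qquad e_0=\tau,\quad e_1=w,\quad e_2=c.
$$
Let $R_i\subset A_i$ be the subring of invariants.

\begin{lemma}
\label{free}
The $R_i$-module $A_i$ is free with basis $1,e_i$. The $A_i$-module $\Hom_{R_i}(A_i,R_i)$ is free with basis $\delta_i$.
\end{lemma}

\proof
Each $g\in A_i$ can be written as $g=(g+e_i\delta_ig)+e_i\delta_ig$, and both $g+e_i\delta_ig$ and $\delta_ig$ are invariant.
Applying $\delta_i$ to a relation shows that $1,e_i$ are linearly independent.
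The dual basis consists of $g\mapsto\delta_i(e_ig)$ and $g\mapsto\delta_i(g)$.
\qed

\medskip
The rings $R_i$ contain all squares, so taking invariants commutes with localization.
Their spectra thus glue to a $B$-scheme $Z$, and $\pi:X\ra Z$ is a finite flat universal homeomorphism of degree two.
The scheme $Z$ is of finite type by the Artin--Tate lemma, and proper because $X$ is.
The $f_i$ define a Cartier divisor $D\subset Z$ with $\pi^*(D)=C$, and Lemma \ref{free} yields an exact sequence
\begin{equation}
\label{sequence}
0\lra\O_Z\lra\pi_*\O_X\stackrel{\delta}{\lra}\O_Z(D)\lra 0.
\end{equation}

\begin{proposition}
\label{regular}
The scheme $Z$ is regular, and $\pi^*\omega_Z\simeq\O_X(-C)$.
\end{proposition}

\proof
Regularity descends along the faithfully flat map $\pi$, so only the points below the vertex need attention. The elements
$$
a/\epsilon=y^2/h\quad\text{and}\quad b/\epsilon=x^2y^2/h
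$$
are invariant. Let $I\subset R_2$ be the ideal they generate. Then $IA_2=(a,b)$, and Lemma \ref{free} gives
$$
\Lambda[c]/(c^2)=A_2/IA_2=(R_2/I)\oplus(R_2/I)c.
$$
Since $c^2=0$ in this ring, the second summand is the ideal generated by $c$. Hence $R_2/I\simeq\Lambda$.
So the image of the vertex locus is a regular subscheme of codimension two that is defined by two equations,
and $Z$ is regular along it.

By Lemma \ref{free}, the relative dualizing sheaf $\omega_{X/Z}$ has the local generators $f_i\delta$, so it is isomorphic to $\O_X(-C)$.
Now use $\O_X(-2C)\simeq\omega_X\simeq\omega_{X/Z}\otimes\pi^*\omega_Z$.
\qed

\begin{proposition}
\label{non-normal}
The base-change $Z\times_BB'$ is integral, with normalization $X$. Its non-normal locus is the support of $D$.
\end{proposition}

\proof
Locally, its structure sheaf is $\O_Z\oplus\O_Z\tau$, and $\delta(\tau)=1$.
By \eqref{sequence}, the canonical map from this sheaf to $\pi_*\O_X$ is injective, with cokernel $\O_Z(D)/\O_Z$.
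\qed

\medskip
The non-normality is visible in equations. In situation (a), the ring $R_1$ is generated over $F$ by $s=\tau+u^2w$, $r=u+w^3$ and $q=w^2$.
So this chart of $Z$ is the affine surface
$$
s^2+q(r^2+q^3)^2=t,
$$
which over $F'$ becomes singular along the cuspidal curve $s=\tau$, $r^2=q^3$.

\section{Del Pezzo surfaces and Mori fibrations}
\label{Fibrations}

Over an algebraically closed field, a \emph{Mori fibration} is a morphism $f:Z\ra B$ of proper normal varieties
with $f_*\O_Z=\O_B$ and $\dim(B)<\dim(Z)$, such that $Z$ is $\QQ$-factorial and klt, $\rho(Z)=\rho(B)+1$, and $-K_Z$ is $f$-ample.
This is the notion used in \cite{FS}.

\begin{theorem}
\label{main pdeg}
Let $V$ be a regular del Pezzo surface with $\rho(V)=1$ over a field $F$ of characteristic $p>0$ with $\pdeg(F)\leq 1$.
If $V$ is not geometrically normal, then $p=2$, $K_V^2=2$ and $h^1(\O_V)=1$.
\end{theorem}

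\proof
The field $F$ is imperfect, for otherwise $V$ would be smooth. We have $D\neq 0$ by Lemma \ref{D zero}.
Proposition \ref{degree} excludes $p\geq 5$, Proposition \ref{char three} excludes $p=3$,
and Proposition \ref{char two} gives the invariants.
\qed

\begin{corollary}
\label{main fibration}
Let $f:Z\ra B$ be a Mori fibration from a terminal threefold to a curve, over an algebraically closed field $k$ of characteristic $p>0$.
Then the generic fiber $V$ is geometrically normal, or else $p=2$, $K_V^2=2$ and $h^1(\O_V)=1$.
\end{corollary}

\proof
The field $k(B)$ has $p$-degree one. Two-dimensional terminal local rings are regular (\cite{Kollar 2013}, Theorem 2.29),
so $V$ is a regular del Pezzo surface. Each divisor on $V$ extends to a $\QQ$-Cartier divisor on $Z$,
which is numerically a combination of $K_Z$ and a fiber. Hence $\rho(V)=1$, and Theorem \ref{main pdeg} applies.
\qed

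\medskip
The exception cannot be removed from either statement:

\begin{theorem}
\label{main examples}
Let $f:Z\ra B$ be the morphism constructed in Section \ref{Quotients}.
\begin{enumerate}
\item In situation {\rm (a)}, $V=Z$ is a regular del Pezzo surface over $F$ with $\rho(V)=1$, $K_V^2=2$ and $h^1(\O_V)=1$.
It is geometrically integral and not geometrically normal.
\item In situation {\rm (b)}, $Z$ is a smooth projective threefold and $f$ is a Mori fibration onto an elliptic curve.
Its generic fiber is the surface from {\rm (1)} for the field $F=k(B)$. In particular, it is not geometrically normal.
\end{enumerate}
\end{theorem}

\proof
In both situations $f_*\O_Z$ is the sheaf of invariants in $\O_{B'}$, which is $\O_B$.
By Proposition \ref{regular}, the scheme $Z$ is regular and $-K_Z$ pulls back to $C$ under the finite surjection $\pi$.
So $-K_Z$ is $f$-ample and $Z$ is projective. Pullback along $\pi$ is injective on numerical classes, so $\rho(Z)\leq\rho(X)$.

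In situation (a), it follows that $V$ is a regular del Pezzo surface with $\rho(V)=1$ and $D\equiv -K_V$.
Computing over $F$, we have $2K_V^2=C^2=2[F':F]$, so $K_V^2=2$.
The sequence \eqref{sequence} and Riemann--Roch give $2=\chi(\O_X)=2\chi(\O_V)+2$, hence $h^1(\O_V)=1$.
By Proposition \ref{non-normal}, the surface $V\otimes_FF'$ is not normal.
It is Cohen--Macaulay and contains the affine plane as a dense open set, so $V$ is geometrically integral.

In situation (b), the regular threefold $Z$ is smooth because $k$ is perfect.
We have $\rho(X)=2$, and $Z$ maps onto a curve, so $\rho(Z)=2=\rho(B)+1$.
Localizing the construction at the generic point of $B$ gives situation (a), with $\tau=\alpha$.
\qed

\medskip
It remains to explain where the argument in \cite{FS} breaks down. We use the numbering of the version dated 8 September 2019.
Take $F$ separably closed with $\pdeg(F)=1$, and $V$ as in Theorem \ref{main examples}.
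The curve $D$ is integral by Proposition \ref{degree}, and $\chi(\O_D)=0$ by adjunction.
The invariants $\tau+e_if_i$ restrict to a square root of $t$ on $D$, and $D^2=2$, so $h^0(\O_D)=h^1(\O_D)=2$.
Thus $V$ is one of the surfaces that Theorem 11.1 of \cite{FS} claims to exclude.

The proof given there picks a numerically trivial invertible sheaf $\shN\not\simeq\O_V$ and considers the pencil attached to $\shL=\shN(D)$.
This pencil has a single base point, which has degree two and lies on $D$.
Blowing it up gives a fibration $\tilde{V}\ra\PP^1$ with irreducible fibers, and Proposition 11.10 of \cite{FS} claims that they are all reduced.
However, the strict transform of $D$ is numerically equivalent to the fiber over a rational point, so it is the reduction of some fiber.
That fiber does not lie over a rational point, because $\O_V(D)\not\simeq\shL$. Hence it is a multiple fiber.

The faulty step concerns the image $D''\subset V$ of the reduction of a multiple fiber.
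It is asserted that $\O_V(D'')$ and $\shL$ become isomorphic on the conductor curve.
This is justified when $D''$ meets the conductor curve in the base point only,
but it fails for $D''=D$, whose base-change contains that curve.

Later results that depend on \cite{FS} should be rechecked for $p=2$, $K_V^2=2$ and $h^1(\O_V)=1$.
For example, the lower bound $\pdeg(F)\geq 2$ for geometrically integral regular del Pezzo surfaces with $h^1(\O_V)\neq 0$,
as recorded in \cite{Bernasconi}, Section 2, fails in degree two.
In all other cases, Theorem \ref{main pdeg} confirms the statement of Fanelli and Schr\"oer.

\end{document}
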